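# Fast Aperiodic Stencil Computations without Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmad, Chowdhury, Das, Ganapathi, Gregory, and Zhu (SPAA 2021) showed that a linear stencil on a grid of $N$ cells, $b$ of which obey arbitrary boundary conditions, can be run for $T$ timesteps in $O(bT\log(bT)\log T+N\log N)$ work and $O(T\log b+\log N\log\log N)$ span. Their proof decomposes spacetime recursively.

We give a shorter proof based on one rule. For each power of two $g$, the cells at distance about $g$ from the boundary are recomputed every $g$ timesteps, by an FFT jump from the last multiple of $2g$. Correctness follows from divisibility, and the cost is a sum over $g$. The proof covers every fixed dimension and every $T$. It gives the slightly better bounds of $O(bT\log^2T+N\log T)$ work and $O(T\log b+\log N)$ span.

## 1 Introduction

A ***stencil*** expresses the next value of a grid cell in terms of the current values around it. A ***stencil computation*** repeats this update many times, as in a finite difference simulation. If the stencil is linear, many timesteps combine into one convolution, which a fast Fourier transform (FFT) evaluates quickly. Boundary conditions obstruct this shortcut, because they act at every timestep and their effect spreads inward. The main theorem of Ahmad et al. [1, Section 5] overcomes the obstruction, and this paper gives a simpler proof of it.

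**Problem Specification.** Fix positive integers $d,m,\sigma$, on which all hidden constants may depend. The grid $G\subset\mathbb Z^d$ is an $\ell_1\times\cdots\times\ell_d$ box of $N$ cells. Its data at time $t$ is an array $a_t:G\to\mathbb C^m$, which we extend by zero outside $G$. Distances are measured in the maximum norm. The stencil is the operator

$$(Sa)[x]=\sum_{\|y\|\le\sigma}c[y]\,a[x-y]\qquad(x\in\mathbb Z^d),$$

where each $c[y]$ is an $m\times m$ matrix.

The ***depth*** $\delta(x)$ of a point is its distance to $\mathbb Z^d\setminus G$. The ***boundary*** is a set $B\subseteq G$ of $b$ cells that contains every cell of depth $1$ and no cell of depth greater than $\sigma$. For $t\ge1$,

$$a_t[x]=(Sa_{t-1})[x]\qquad(x\in G\setminus B),$$

and the values on $B$ are set by ***boundary conditions*** (Section 3). Given $a_0$ and $T\ge1$, the task is to compute $a_T$.

**Existing Algorithms.**

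**1. [*Direct Algorithms.*]** Nested loops, tiled loops, and trapezoidal decompositions [7] compute every cell at every timestep, in $\Theta(NT)$ work.

**2. [*Recursive FFT-Based Algorithms.*]** The algorithm StencilFFT-A [1, 2] first runs a periodic solver on the whole grid. A second routine then corrects the cells that the boundary can influence. It halves the time interval and divides three time slices into seven regions, which it fills by two recursive calls and by periodic solves along the faces.

**The Layered Algorithm.** We assign each cell an update rate once and for all. A cell of depth $r\le T$ is recomputed $O(T/r)$ times, at an amortized cost of $O(\log r)$ each. There are $O(b)$ cells of each depth, so these cells cost about

$$\boxed{\;bT\sum_{r\le T}\frac{\log r}{r}=O(bT\log^2T).\;}$$

Deeper cells are recomputed $O(1)$ times. The one thing to arrange is that every update finds its inputs already computed. Section 5 does this.

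**Performance Metrics.** As in [1], *work* is the total number of operations and *span* is the length of the critical path. We use the binary-forking model [4], in which a parallel loop of length $n$ adds $O(\log n)$ span. Complex arithmetic is exact and has unit cost, and roots of unity are available. Throughout, $\log z$ means $\log_2\max(z,2)$.

| Algorithm | Work | Span |
|---|---|---|
| Nested loop | $O(NT)$ | $O(T\log N)$ |
| StencilFFT-A [1] | $O(bT\log(bT)\log T+N\log N)$ | $O(T\log b+\log N\log\log N)$ |
| StencilFFT-L (Theorem 5.1) | $O(bT\log^2T+N\log T)$ | $O(T\log b+\log N)$ |

*Table 1. Bounds for aperiodic stencil computations. On a hypercubic grid, $b=\Theta(N^{1-1/d})$.*

**Performance Analysis.** The last row of Table 1 implies the middle row for all $N$, $b$, and $T$, since $N\log T\le N\log N+T\log T$. The middle row is written with $\Theta$ in [1], where it describes the cost of that paper's routine. What it asserts about the stencil problem is the upper bound, which we prove with a different routine.

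**Contributions.**

**1. [*Simpler Proof.*]** One loop over a fixed partition of the grid replaces the two routines and their regions. There are no recurrences to solve. Faces and corners need no separate treatment, and $T$ need not be a power of two. We use no result of [1].

**2. [*Sharper Bounds.*]** The logarithms in the work depend only on $T$, and the span loses its $\log\log N$ factor, even with the textbook FFT.

## 2 Related Work & Its Limitations

**Discrete Fourier Transforms.** Let $\mathcal F$ be the unnormalized discrete Fourier transform on $(\mathbb Z/n\mathbb Z)^d$, applied entrywise to arrays of vectors or matrices. The convolution theorem says that $\mathcal F(c*a)=(\mathcal Fc)(\mathcal Fa)$, with the product taken pointwise.

**Theorem 2.1 (Cooley and Tukey [5]).** *If $n$ is a power of two, then $\mathcal F$ and $\mathcal F^{-1}$ can be computed in $O(\log n)$ rounds of $O(n^d)$ independent operations. They therefore take $O(n^d\log n)$ work and $O(\log^2n)$ span.*

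**FFT-Based Stencil Solvers.** The plan of stepping the boundary through every timestep while the interior advances by FFT jumps is due to Ahmad et al. [1, 2], and we keep it. Bentley, Chowdhury, Gregory, and Santomauro [3] extend it to time-varying stencils on several regions of arbitrary shape. Their bound, as quoted in [8] and specialized to our setting, is $O(N\log N\log T+bT)$ work and $O(T\log N\log\log N)$ span for $T=O(N/b)$. It does not imply the theorem of [1].

**Dyadic Schedules.** The closest schedule to ours is that of Gregory [8], who treats a three-point stencil on a moving interval in one dimension. He gives a recursive algorithm and also describes it one timestep at a time, in terms of dyadic shells. The shell of scale $g$ is filled at the multiples of $2g$, by a jump of length $g$. Such a jump starts at a time when neither that shell nor the next deeper one is filled, so the shells do not themselves supply its inputs. His paper notes that it proves neither the equivalence of the two descriptions nor an end-to-end correctness statement.

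We exchange the roles of $g$ and $2g$. A layer is filled at the multiples of $g$, and its jumps start at multiples of $2g$. At those times the next deeper layer is filled as well, so the inputs are always present. This is the observation that lets us discard the recursion.

The other ingredients are classical. Zones of doubling size, visited at halving rates, appear in the tape simulation of Hennie and Stearns [9] and in the online multiplication of Fischer and Stockmeyer [6]. Cubes whose size is proportional to their distance from a boundary go back to Whitney [11]. Convolution in overlapping blocks is described by Stockham [10].

## 3 Applicability of the Algorithm

**Supported Stencil Types.** We allow every homogeneous linear stencil of constant radius on vector-valued data. As explained in [1], this includes affine stencils and stencils that read a constant number of earlier timesteps.

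**Supported Boundary Conditions.** Call $R=\{x\in G:\delta(x)\le2\sigma\}$ the ***rim***. The boundary conditions may be any procedure that computes $a_t$ on $B$ from $a_{t-1}$ on $R$ and $a_t$ on $R\setminus B$. The procedure may be nonlinear, depend on $t$, keep its own state, and couple distant parts of the rim. Since $\sigma$ is only an upper bound on the stencil's radius, enlarging it accommodates conditions that read to any constant depth.

One call is taken to cost $O(b)$ work and $O(\log b)$ span, as in the recurrences of [1, Appendix A.3]. There, too, $b$ counts the whole surface of the box.

**Unsupported Stencil Types.** Like the aperiodic theorem of [1], ours excludes nonlinear and spatially varying interior stencils. It also excludes implicit stencils whose explicit form has unbounded radius.

## 4 Periodic Stencil Algorithm on a Cube

Our only subroutine is the periodic method of [1], run on a small cube. We include its proof. For a cube $Q\subset\mathbb Z^d$ with $g$ cells per side, let $Q^+$ be the set of points within distance $2\sigma g$ of $Q$.

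**Lemma 4.1.** *Let $1\le h\le2g$. From the values of an array $a$ on $Q^+$, one can compute $S^ha$ on $Q$ in $O(g^d\log g)$ work and $O(\log^2g)$ span.*

*Proof.* Let $n=O(g)$ be the least power of two that is at least $(4\sigma+1)g$, the side of $Q^+$. Copy the data on $Q^+$ into the torus $(\mathbb Z/n\mathbb Z)^d$, put zeros elsewhere, and call the result $\tilde a$. Since $\sigma h\le2\sigma g$, the values of $S^ha$ on $Q$ involve only points of $Q^+$. They therefore agree with the result of applying the stencil $h$ times on the torus. By the convolution theorem, that result is

$$\mathcal F^{-1}\big((\mathcal Fc)^h\,\mathcal F\tilde a\big).$$

Computing the $n^d$ pointwise powers in parallel by repeated squaring takes $O(n^d\log h)$ work and $O(\log n+\log h)$ span. Theorem 2.1 bounds the transforms. $\square$

## 5 Aperiodic Stencil Algorithm

### 5.1 The Reach of the Boundary

Depth is a distance to a set, so $|\delta(x)-\delta(y)|\le\|x-y\|$. We need two further facts about it.

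First, the boundary's influence travels at most $\sigma$ cells per timestep:

$$a_{s+h}[x]=(S^ha_s)[x]\qquad\text{whenever }\delta(x)>\sigma h.\tag{1}$$

This is trivial for $h=0$. For $h\ge1$, the cell $x$ lies in $G\setminus B$, and the cells it reads have depth greater than $\sigma(h-1)$, so induction applies.

Second, few cells are shallow:

$$\big|\{x\in G:\delta(x)\le r\}\big|\le2d\,b\,r.\tag{2}$$

Indeed, these cells lie in $2d$ slabs of thickness at most $r$, one along each face of $G$, and each face is contained in $B$.

### 5.2 Updating the Grid in Layers

Let $H$ be the largest power of two with $H\le T$, and let $g$ range over $1,2,4,\dots,H$. Partition the cells of $G$ outside the rim into the ***layers***

$$L_g=\{x:2\sigma g<\delta(x)\le4\sigma g\}\quad(g<H),\qquad L_H=\{x:\delta(x)>2\sigma H\}.$$

Some layers may be empty. For each $g$, cut $\mathbb Z^d$ into aligned cubes of side $g$, and call those that meet $L_g$ the ***tiles*** of $L_g$. Figure 1 gives the whole algorithm.

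```
StencilFFT-L(a_0, T)
1  for t ← 1 to T do
2     compute a_t on R \ B by the stencil, then on B by the boundary conditions
3     for g ← 1, 2, 4, ..., H, as long as (g divides t or t = T) do
4        s ← the largest multiple of 2g that is less than t
5        parallel for each tile Q of L_g do
6           a_t ← S^(t−s) a_s on Q ∩ L_g                 ▷ Lemma 4.1
```

*Figure 1. The layered algorithm. At intermediate times, $a_t$ is in general computed on only part of the grid.*

**Theorem 5.1.** *StencilFFT-L computes $a_T$ on a grid of $N$ cells, $b$ of which are set by boundary conditions, in $O(bT\log^2T+N\log T)$ work and $O(T\log b+\log N)$ span.*

*Proof.* [**Correctness.**] In line 6 we have $1\le t-s\le2g$, and every cell of $L_g$ has depth greater than $2\sigma g$. By (1), the line writes correct values whenever its inputs are correct. Step $T$ writes the whole grid. By induction on $t$, it remains to check that every value read has already been written.

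If $g$ divides $t$, then so does every smaller power of two. Hence, for $g\le H$,

$$g\mid t\quad\Longrightarrow\quad\text{step }t\text{ writes every cell of depth at most }4\sigma g.\tag{3}$$

All of $a_0$ is given. Line 2 reads $a_{t-1}$ at depth at most $3\sigma$, which (3) supplies with $g=1$. Line 6 reads $a_s$ on $Q^+$. If $s>0$, then $2g\le s<T$, and so $2g\le H$. The tile $Q$ therefore contains a cell of depth at most $4\sigma g$, and every point of $Q^+$ has depth at most

$$4\sigma g+g+2\sigma g\le4\sigma(2g).$$

Since $2g$ divides $s$, these values are supplied by (3).

[**Work.**] The tiles of $L_g$ are disjoint. Each has diameter less than $g$ and contains a cell of depth greater than $2\sigma g$, so it lies in $G$. The tiles of $L_H$ thus contain at most $N$ cells. For $g<H$, the tiles lie at depth at most $5\sigma g$, so they contain $O(bg)$ cells by (2). By Lemma 4.1, updating a layer costs $O(\log g)$ work per cell of its tiles.

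Layer $L_g$ is updated $\lceil T/g\rceil\le2T/g$ times, and $L_H$ at most twice. The rim has $O(b)$ cells by (2). The work is therefore

$$O\Big(bT+\sum_{g<H}\frac Tg\cdot bg\log g+N\log H\Big)=O(bT\log^2T+N\log T).$$

[**Span.**] Line 2 has span $O(\log b)$. A layer with $g<H$ has $O(b)$ tiles, so updating it has span $O(\log b+\log^2g)$. Updating $L_H$ has span $O(\log N+\log^2H)$. The total is

$$O\Big(T\log b+\sum_{g<H}\frac Tg\big(\log b+\log^2g\big)+\log N+\log^2H\Big)=O(T\log b+\log N),$$

because $\sum_g(\log^2g)/g$ converges when $g$ runs over the powers of two.

Listing the tiles and storing the values fit within the same bounds (Appendix A). $\square$

## 6 Conclusion

The aperiodic theorem of Ahmad et al. follows from a fixed timetable, in which each layer runs at half the rate of the one before it and jumps from the last time at which the next layer was due. Our results concern exact arithmetic and asymptotic cost, and we have not measured an implementation. Two natural questions are whether the timetable is competitive in practice and whether the factor $\log^2T$ can be reduced for general boundary conditions.

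## A Appendix

### A.1 Listing the Tiles

The tiles do not depend on $t$, so we list them once. For a given $g$, test each aligned cube contained in $G$ for a cell of $L_g$ by a parallel scan, and pack the successful cubes into an array by prefix sums. The depth of a cell is computed from its coordinates in constant time, so this takes $O(N)$ work and $O(\log N)$ span. Treating all $g$ in parallel takes $O(N\log T)$ work and $O(\log N+\log T)$ span.

### A.2 Storing the Values

For $t\ge1$, let $2^{\nu(t)}$ be the largest power of two dividing $t$. Leave $a_0$ in the input array, and write the computed part of $a_t$ into array number $\nu(t)$. This uses $O(\log T)$ arrays of $N$ cells.

For $s\ge1$, lines 2 and 6 read $a_s$ only at times $t\le s+2^{\nu(s)}$. Its array is next written at time $s+2^{\nu(s)+1}$, so no value is overwritten while it is needed. The parallel iterations of line 5 write disjoint cells of one array and read from a different one, so there are no races.
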